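# Mean area, surface and volume of the convex hull of a Brownian motion in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the convex hull of a $d$-dimensional Brownian motion started at distance $x$ from a reflecting hyperplane. Chupeau, Bénichou and Majumdar found that in the plane its mean perimeter is smallest at a nonzero distance. They left open the mean area and the existence of such a minimum in higher dimensions. We obtain an exact expression for every mean intrinsic volume of the hull, of order $1\le k\le d$, in every dimension $d\ge2$. This includes the area in two dimensions and the surface and volume in three. Each of these quantities initially decreases as $x^{3/2}/\ln^{\beta}(1/x)$, with $\beta=\max(d-k,1)+1/2$ and an explicit amplitude. We then show that the loss caused by the wall, integrated over $x$, is positive and convex in $k$. Every mean intrinsic volume therefore reaches its minimum at a finite, nonzero distance. Finally, the integrated relative loss is larger for the three-dimensional surface than for the planar perimeter.

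## I. Introduction

The convex hull is a standard measure of the region explored by a random trajectory, used for instance to estimate animal home ranges [1]. For free planar Brownian motion, its mean perimeter and area are classical [2–4]. In higher dimensions their role is played by the intrinsic volumes $V_1,\dots,V_d$, whose means were found by Eldan [5] (see also [6]). Extensions cover random walks, Lévy processes and mixed volumes [7–9]. These calculations rely on independent or exchangeable increments, a property that a wall destroys.

Much less is known in confinement. Chupeau, Bénichou and Majumdar [10,11] computed the mean perimeter in a reflecting half-plane. They showed that it has a minimum with respect to the starting distance and is singular at the wall. Later work has dealt with the disk [12–14]. For the flat wall, Ref. [10] asked for the mean area, and asked whether the non-monotonicity survives for $d>2$. Reference [11] conjectured that the mean surface in three dimensions has a minimum, more marked than in the plane.

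In this paper, for all $d\ge2$ and $1\le k\le d$, we (i) determine the mean of $V_k$ exactly, (ii) find its leading behavior near the wall, and (iii) prove that it is minimal at a nonzero distance. The perimeter is the case $d=2$, $k=1$. Section II contains the exact expression, Eqs. (10) and (11), and its development, Eq. (18). Section III establishes the minimum, through the inequality (27). Section IV compares three dimensions with two.

We borrow three ideas. The reduction to a wedge comes from [10,11]. Poisson sampling followed by a sum over faces is Eldan's method [5], which builds on Baxter's [15]. The simplex used in Sec. III appears in [6,16].

## II. Determination and analysis of the mean intrinsic volumes

### A. Sum over the faces of the hull

We set the diffusion coefficient to one, so that each free coordinate has variance $2t$. The height above the wall is $y_t=|x+B_t|$, with $B$ a free Brownian motion.

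Let $W_k$ be $V_k$ divided by its value for the unit ball. For $d=2$, the perimeter is $2\pi W_1$ and the area is $\pi W_2$. For $d=3$, the surface is $4\pi W_2$ and the volume is $4\pi W_3/3$. By scaling,
$$\langle W_k\rangle\equiv w_k(x,t)=t^{k/2}w_k(x/\sqrt t).$$
The representation $y_t=|x+B_t|$ shows that $w_k(x)$ is continuous and tends at large $x$ to the free value, which is $1/\Gamma(1+k/2)$ [5].

We mostly stop the path at an independent exponential time of mean one, and write $\hat w_k(x)=\int_0^\infty e^{-t}w_k(x,t)\,dt$. Then $\hat w_k(\infty)=1$.

Let $h(u)$ be the extension of the hull in the direction $u$, measured from the starting point. Let $s_j$, $0\le j\le d-1$, be the area measures of the hull, divided by the area $\omega$ of the unit sphere. We use the following facts [17]. First,
$$\int ds_j=W_j,\qquad \int h\,ds_j=W_{j+1},\qquad \int u\,ds_j=0. \tag{1}$$
Second, $s_j$ is weakly continuous with respect to the convex body. Third, a single direction carries no mass unless $j=d-1$, in which case its mass is the area of the corresponding face divided by $\omega$. Finally, for a polytope, $\binom{d-1}{j}\omega s_j$ is the sum over the $j$-dimensional faces of their volume times the spherical measure on their outer normals.

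Let $\theta\in[-\pi/2,\pi/2]$ be the elevation of $u$, positive away from the wall. A bar denotes the average over directions:
$$\overline{F}=c_d\int_{-\pi/2}^{\pi/2}d\theta\,\cos^{d-2}\theta\;F(\theta),\qquad c_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma\big(\frac{d-1}{2}\big)}. \tag{2}$$

Sample the path at Poisson times of rate $\mu$. A $j$-face of the sampled hull is a set $F$ of $j+1$ points, separated by durations $\tau_1,\dots,\tau_j$. Let $E$ be the $j\times d$ matrix of their successive differences. The face has volume $\sqrt{\det EE^T}/j!$. By the coarea formula, the measure on its normals is $\sqrt{\det EE^T}\,\delta(Eu)\mathbf 1_F(u)\,du$, where $\mathbf 1_F(u)$ indicates that no sample point lies beyond $F$ in the direction $u$.

On a hyperplane orthogonal to $u$, orthonormal coordinates are $r=y/\cos\theta$ and $d-2$ horizontal coordinates. The latter are free Brownian motions that do not enter the constraints. By the Cauchy–Binet formula, averaging over them replaces $\det EE^T$ with
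$$\prod_{i=1}^j2\tau_i\left[\binom{d-2}{j}j!+\binom{d-2}{j-1}(j-1)!\sum_{i=1}^j\frac{(r_i-r_{i-1})^2}{2\tau_i}\right].$$
Hence, for any function $\chi(h,\theta)\ge0$,
$$\Big\langle\int\chi\,ds_j\Big\rangle=\frac1{d-1}\overline{\Big\langle\sum_F\chi\,\delta(Eu)\mathbf 1_F\prod_i2\tau_i\Big[d-1-j+\sum_i\frac{(r_i-r_{i-1})^2}{2\tau_i}\Big]\Big\rangle}. \tag{3}$$
This identity also holds conditionally on the sampling times and the heights.

### B. Determination of the mean intrinsic volumes

Let $\xi$ be the horizontal coordinate in the vertical plane containing $u$. In this plane, the wall and the supporting hyperplane bound a wedge of angle $\alpha=\pi/2-\theta$, with one reflecting and one absorbing edge. With the origin at the apex, the distance to the supporting line is $h(z)=-\xi\cos\theta-y\sin\theta$. We call $z_{h,x}$ the point of height $x$ at distance $h$ from this line.

Set $\lambda=\pi/(2\alpha)>1/2$ and $\lambda_m=(2m+1)\lambda$. With the polar angle $\vartheta$ measured from the wall, the propagator in the wedge is [11]
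$$\frac{e^{-(r^2+r'^2)/4\tau}}{\alpha\tau}\sum_{m\ge0}\cos(\lambda_m\vartheta)\cos(\lambda_m\vartheta')\,I_{\lambda_m}\!\Big(\frac{rr'}{2\tau}\Big).$$
Its normal derivative at both ends gives the weight of an excursion of duration $\tau$ between two points of the absorbing edge:
$$P(\tau;r,r')=\frac{e^{-(r^2+r'^2)/4\tau}}{\alpha\,\tau\,rr'}\sum_{m\ge0}\lambda_m^2\,I_{\lambda_m}\!\Big(\frac{rr'}{2\tau}\Big). \tag{4}$$
Excursions lasting longer than $t$ have weight $\sigma(t;r)=\int_t^\infty d\tau\int_0^\infty dr'P(\tau;r,r')$. We define two kernels and one function on $r>0$,
$$T=\int_0^\infty 2\tau e^{-\tau}P\,d\tau,\qquad Q=(r-r')^2\int_0^\infty e^{-\tau}P\,d\tau,\qquad n=\int_0^\infty e^{-t}\sigma\,dt, \tag{5}$$
and, treating $T$ and $Q$ as integral operators,
$$b_j=\frac1{d-1}\Big[(d-1-j)\,T^j+\sum_{i=1}^jT^{i-1}QT^{j-i}\Big]n. \tag{6}$$

For a function $b$ on the absorbing edge, let $Hb(z)$ be the mean of $e^{-\tau}b(r)$, where $\tau$ and $r$ are the time and place at which a path from $z$ first hits that edge. Appendix A shows that, as $\mu\to\infty$, Eq. (3) becomes
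$$\Big\langle\int\chi\,ds_j\Big\rangle=\overline{\int_0^\infty dh\;\chi(h,\theta)\,(Hb_j)(z_{h,x})}. \tag{7}$$
This holds for every $x\ge0$ and every $\chi\ge0$ carried by $\{h>0,\ |\theta|<\pi/2\}$. The right-hand side describes a first passage to the hyperplane, $j$ excursions from it, and a last unfinished excursion.

Almost surely $h>0$ in all nonvertical directions. Indeed, by scaling and Blumenthal's zero–one law, the starting point is interior to the hull if $x>0$, and interior to its section by the wall if $x=0$. The highest point of the path is unique, and so is the lowest point if the wall is not reached. The only mass missed by Eq. (7) is thus that of the face lying on the wall, when $j=d-1$. It sits at $\theta=-\pi/2$, $h=x$. By the strong Markov property, its mean is proportional to the probability $e^{-x}$ of reaching the wall.

We now eliminate $H$. Take $j=k-1$ and an even, smooth function $f$ with compact support. Define
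$$S=h\,(f-f'')(x)+\sin\theta\,\big[2f'(x)+f(0)\,\delta_0(x)\big],$$
where $\delta_0$ is a unit mass at $x=0$. We evaluate $\int_0^\infty dx\,\langle\int S\,ds_j\rangle$ in two ways. By Eq. (1), the terms in $\sin\theta$ vanish and the result is $\int_0^\infty(f-f'')\hat w_k\,dx$.

For the second evaluation, the face on the wall contributes nothing, because
$$\int_0^\infty e^{-x}\big[x(f-f'')-2f'\big]dx-f(0)=0 .$$
Next, the function $h(z)f(y)$ vanishes on the absorbing edge and has inward normal derivative $f$ there. Extend it evenly across the wall. Applying $1-\nabla^2$ then gives exactly $S$, with $x$ replaced by $y$, plus its mirror image. Green's identity yields
$$\int_{\rm wedge}dz\;S\,Hb_j=\int_0^\infty dr\,f(r\cos\theta)\,b_j(r). \tag{8}$$
The integrals may be exchanged since $\langle\int(1+h)ds_j\rangle$ is bounded in $x$. As $dx\,dh=\cos\theta\,dz$, Eqs. (7) and (8) give, in weak form,
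$$\hat w_k-\hat w_k''=\hat g_k(x)\equiv\overline{b_{k-1}(x/\cos\theta)},\qquad \hat w_k'(0)=0. \tag{9}$$

We take the bounded solution, restore the Laplace variable by scaling, and invert the transform. We finally obtain
$$\boxed{\,w_k(x,t)=\int_0^tdt'\int_0^\infty dy\;\frac{e^{-(x-y)^2/4t'}+e^{-(x+y)^2/4t'}}{\sqrt{4\pi t'}}\;g_k(y,t-t')\,} \tag{10}$$
with the positive source
$$g_k(y,t)=\frac1{d-1}\overline{\int\prod_{i=1}^{k-1}\big[2\tau_iP(\tau_i;r_{i-1},r_i)\,d\tau_i\,dr_i\big]\Big[d-k+\sum_i\frac{(r_i-r_{i-1})^2}{2\tau_i}\Big]\sigma\Big(t-\sum_i\tau_i;r_{k-1}\Big)}. \tag{11}$$
Here $r_0=y/\cos\theta$, all integration variables are positive, and $\sum_i\tau_i<t$.

### C. Particular cases of the area and the surface

The mean area in two dimensions is given by Eq. (10) with the source
$$g_{\rm area}=\int_{-\pi/2}^{\pi/2}d\theta\int_0^td\tau\int_0^\infty dr\,(r-r_0)^2P(\tau;r_0,r)\,\sigma(t-\tau;r). \tag{12}$$
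For the mean surface in three dimensions, the source is
$$g_{\rm surf}=\pi\int_{-\pi/2}^{\pi/2}d\theta\cos\theta\int_0^td\tau\int_0^\infty dr\,\big[2\tau+(r-r_0)^2\big]P(\tau;r_0,r)\,\sigma(t-\tau;r). \tag{13}$$

Without the wall, $P$ is replaced by $P_\infty=e^{-(r-r')^2/4\tau}/(4\pi\tau^2)$ on the whole line. Then $T=K_0(|r-r'|)/\pi$ and $Q=|r-r'|K_1(|r-r'|)/\pi$ both integrate to one, and $n=1$. It follows that $b_j=1$ and $\hat w_k=1$, which is Eldan's result.

### D. Case of a starting point near the wall

The small-$x$ behavior is controlled by directions that point almost straight at the wall. We write $\epsilon=\theta+\pi/2$ and
$$M=\frac1{2\lambda-1}=\frac{\pi-\epsilon}{\epsilon}.$$
Below, $C$ and the constants implied by $O(\cdot)$ depend at most on $d$.

#### 1. Development of the kernels

Let $\epsilon\le\pi/4$, that is $\lambda\le2/3$, and set $\rho^2=r^2+r'^2$. Appendix B shows that $P=P_0+P_1$, with
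$$P_0=\frac{\lambda^2\,4^{-\lambda}}{\alpha\,\Gamma(1+\lambda)}\,(rr')^{\lambda-1}\tau^{-1-\lambda}e^{-\rho^2/4\tau},\qquad 0\le P_1\le CP_\infty. \tag{14}$$
Thus $T$ and $Q$ each split into a *singular* part, coming from $P_0$, and a *regular* part, bounded by a multiple of the free kernel.

Write the singular parts as $(rr')^{\lambda-1}\tilde T$ and $(rr')^{\lambda-1}\tilde Q$, and put $n=r^{\lambda-1}\tilde n$. Equation (14) gives
$$\tilde T\le Ce^{-\rho/2},\qquad \tilde Q\le C\rho^{2/3}e^{-\rho/2},\qquad n\le C(1+r^{\lambda-1}).$$
By dominated convergence, $\tilde T$, $\tilde Q$ and $\tilde n$ are jointly continuous in $(\epsilon,r,r')$, including where these variables vanish. At $\epsilon=0$ (see Appendix B),
$$\tilde T=\frac{e^{-\rho}}{2\pi},\qquad \tilde Q=\frac{(r-r')^2e^{-\rho}}{2\pi\rho},\qquad \tilde n=\frac{e^{-r}}{\sqrt\pi}+\sqrt r\,\mathrm{erf}\sqrt r. \tag{15}$$

#### 2. Development of $b_j$

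We expand each product of kernels in $b_j(r_0)$. A regular kernel maps $1+r^{\lambda-1}$ to $O(1)$. A singular kernel maps $1$ to $O(r^{\lambda-1})$, and maps $r^{\lambda-1}$ to $O(Mr^{\lambda-1})$. A term whose leftmost kernel is regular is therefore $O(M^{j-1})$. A term whose leftmost kernel is singular, but which contains a regular one, is $O(M^{j-2}r_0^{\lambda-1})$.

The remaining terms contain only singular kernels. Each equals $r_0^{\lambda-1}$ times the integral of a product of $\tilde T$, $\tilde Q$ and $\tilde n$ against $\prod_{i=1}^jr_i^{1/M-1}dr_i$. As $\epsilon\to0$, the measure $M^{-1}r^{1/M-1}dr$ acts on these continuous, exponentially decaying functions as a unit mass at $r=0$. For $\epsilon,r_0\to0$, the integral in $T^jn$ is thus equivalent to $M^j(2\pi)^{-j}\pi^{-1/2}$.

In a term containing $\tilde Q(r_{i-1},r_i)$, we split the domain according to which argument is larger. If the larger one is $r_0$, the bound on $\tilde Q$ shows that the contribution to $b_j$ is $O(M^je^{-r_0/4})$.

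Otherwise the larger argument is an integration variable $r$. Since $\tilde Q=O(r^{2/3})$, dominated convergence replaces its measure by $dr/r$, and only the other $j-1$ variables concentrate at zero. In units of $M^{j-1}(2\pi)^{-j}\pi^{-1/2}$, Eq. (15) gives two kinds of contribution:

- If $r$ is one of $r_1,\dots,r_{j-1}$, the kernel $Q$ can stand on either side of it. Each such variable gives $2\int_0^\infty e^{-2r}dr=1$.
- If $r=r_j$, we get $\sqrt\pi\int_0^\infty e^{-r}\tilde n(r)\,dr=1+\pi/4$.

Their sum is $j+\pi/4$. These terms dominate only when $j=d-1$, where the coefficient of $T^j$ in Eq. (6) vanishes.

With $j=k-1$ and $l=\min(k-1,d-2)$, we have shown that
$$b_{k-1}(r)=r^{\lambda-1}M^l\,B(\epsilon,r)+O\big(M^{d-2}+M^{d-1}e^{-r/4}\big). \tag{16}$$
The function $B$ is bounded, and as $\epsilon,r\to0$ it tends to
$$B_0=\frac{(2\pi)^{1-k}}{(d-1)\sqrt\pi}\times\begin{cases}d-k,&k<d,\\ d-1+\pi/4,&k=d.\end{cases}$$

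For $\epsilon\ge\pi/4$, Appendix B bounds $P$ by a multiple of $P_\infty+P_0|_{\lambda=2/3}$. The same mapping properties then give $b_j=O(1+r^{-1/3})$.

#### 3. Development of the mean intrinsic volumes

We insert these results in Eq. (9), with $r=x/\sin\epsilon$ and $L=\ln(1/x)$. The range $\epsilon\ge\pi/4$ contributes $O(x^{-1/3})$ to $\hat g_k$, and the remainder in Eq. (16) contributes $O(L)$.

In the main term we rescale $\epsilon$ by $1/L$. Since $\lambda-1/2=\epsilon/(2\alpha)\ge\epsilon/(2\pi)$, dominated convergence applies and gives
$$\hat g_k(x)\sim\frac{c_dB_0\pi^l}{\sqrt x}\int_0^\infty d\epsilon\,\epsilon^{\beta-1}e^{-\epsilon L/2\pi}=\frac{A}{\sqrt x\,L^{\beta}}, \tag{17}$$
where $\beta=d-l-1/2$ and $A=c_dB_0\pi^l(2\pi)^\beta\Gamma(\beta)$.

To return to a fixed time, let $N(x)=\int_0^xg_k(y,1)\,dy$. By scaling,
$$\int_0^x\hat g_k(y)\,dy=\int_0^\infty e^{-t}\,t^{(k-1)/2}N(x/\sqrt t)\,dt .$$
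The function $N$ is monotone because $g_k\ge0$. Karamata's Tauberian theorem and the monotone density theorem [18] therefore give $N(x)\sim2A\sqrt x\,L^{-\beta}/\Gamma(k/2+1/4)$.

Equation (10) implies $w_k''+\frac x2w_k'-\frac k2w_k=-g_k(x,1)$ with $w_k'(0)=0$. Hence $w_k'(x)=-N(x)+O(x)$, which is negative for small $x>0$. Integrating,
$$\boxed{\,w_k(x)-w_k(0)\underset{x\to0}{\sim}-C_{d,k}\,\frac{x^{3/2}}{\ln^\beta(1/x)},\qquad\beta=\max(d-k,1)+\frac12\,} \tag{18}$$
with
$$C_{d,k}=\frac{2^{3-k}\,c_d\,(2\pi)^\beta\,\Gamma(\beta)}{3(d-1)\sqrt\pi\;\Gamma\big(\frac k2+\frac14\big)}\times\begin{cases}d-k,&k<d,\\[2pt] \dfrac{d-1}{\pi}+\dfrac14,&k=d.\end{cases} \tag{19}$$

The four usual observables all have $\beta=3/2$. At $t=1$, their amplitudes are as follows.

| Observable | Coefficient of $-[x/\ln(1/x)]^{3/2}$ |
|---|---|
| Perimeter, $d=2$ | $8\sqrt{2\pi^3}\,/\,[3\,\Gamma(3/4)]$ |
| Area, $d=2$ | $(4+\pi)\sqrt{2\pi}\,/\,[6\,\Gamma(5/4)]$ |
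| Surface, $d=3$ | $2\sqrt{2\pi^5}\,/\,[3\,\Gamma(5/4)]$ |
| Volume, $d=3$ | $(8+\pi)\sqrt{2\pi^3}\,/\,[36\,\Gamma(7/4)]$ |

The first line agrees with the value obtained in [11] by a different method.

## III. Existence of the minimum

Equation (18) does not exclude that $w_k$ decreases all the way to its free value. For the perimeter, this was ruled out in [10,11] by computing the value at $x=0$. For general $k$ we study instead the integrated loss
$$\Delta_k=\int_0^\infty\big[1-\hat w_k(x)\big]dx=\Gamma\Big(\frac{k+3}2\Big)\int_0^\infty\big[w_k(\infty)-w_k(x)\big]dx. \tag{20}$$
We work with the sampled hull, and let $\mu\to\infty$ at the end.

### A. Dependence of the hull on the heights

Fix the sampling times $t_0<\dots<t_q$ and the heights $y_i$, which are almost surely distinct. Let $\langle\cdot\rangle_y$ be the average over the horizontal motion. With $p=\tan\theta$, the projection on $u$ is $\cos\theta$ times $U=\xi+py$. For a set $F$ of $k+1$ sample points, labeled in time order, define
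$$\phi_F(p)=\Big\langle\mathbf 1_F\prod_{i=1}^k2\tau_i\,\delta(U_i-U_{i-1})\Big\rangle_y,\qquad \mathcal E_F=\sum_{i=1}^k\frac{(y_i-y_{i-1})^2}{2\tau_i}.$$
Set $\phi=\sum_F\phi_F$ and $\psi=\sum_F\mathcal E_F\phi_F$. For $m=d-k\ge1$, Eq. (3) with $j=k$ and $\chi=1$ reads
$$\langle W_k\rangle_y=\frac{c_d}{d-1}\int_{-\infty}^\infty dp\;\frac{(m-1)\phi+(1+p^2)\psi}{(1+p^2)^{m/2}}. \tag{21}$$

The two sums are related by
$$\phi'(p)=-p\,\psi(p). \tag{22}$$
To prove this, consider the simplex of $\mathbb R^q$ with vertices $a_i=\sum_{i'=1}^{i}\sqrt{2(t_{i'}-t_{i'-1})}\,e_{i'}$. Let $Y$ be the vector such that $y_i-y_0=a_i\cdot Y$. Then $U_i-U_0=a_i\cdot v$, where $v$ has density $\mathcal G(v-pY)$ and $\mathcal G$ is the standard Gaussian density.

View $F$ as a face of this simplex, with volume $|F|$ and normal cone $\mathcal N_F$. Its successive edges are orthogonal, with lengths $\sqrt{2\tau_i}$. Therefore
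$$\phi_F(p)=k!\,|F|\int_{\mathcal N_F}\mathcal G(v-pY)\,dv,\qquad \mathcal E_F=|Y_F|^2,$$
where $Y_F$ is the component of $Y$ parallel to $F$.

Differentiating in $p$ produces $-Y\cdot\nabla\mathcal G$. The component $Y_F$ gives $-p\mathcal E_F\phi_F$. By the divergence theorem, the other component gives integrals over the boundary of $\mathcal N_F$, which consists of the cones $\mathcal N_{F'}$ of the $(k+1)$-faces $F'\supset F$. For fixed $F'$, their total coefficient is proportional to $Y\cdot\sum_{F\subset F'}|F|\,\nu_F$, where $\nu_F$ is the outer unit normal of $F$ within $F'$. This vector sum vanishes for any simplex, which proves Eq. (22).

We insert Eq. (22) in Eq. (21) and integrate by parts, using $\phi(\pm\infty)=0$:
$$\langle W_k\rangle_y=\kappa\,\phi(0)+\frac{c_d}{d-1}\int_{-\infty}^\infty dp\;\frac{\phi(0)-\phi(p)}{p^2(1+p^2)^{m/2}}. \tag{23}$$
The constant $\kappa\ge0$ depends only on $d$ and $k$, and $\phi(0)$ does not depend on the heights. The integrand is nonnegative by Eq. (22).

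Equation (23) also holds for $k=d$, with $\kappa=0$. To see this, apply it with $k=d$ in dimension $d+1$. Multiply the heights by $s$, divide the equation by $s$, and let $s\to\infty$. By Cauchy's projection formula, the left-hand side tends to the $d$-dimensional $\langle W_d\rangle_y$ times the average of $\cos\theta$ in dimension $d+1$, which is $c_{d+1}/c_{d+2}$. The right-hand side converges by monotone convergence, and $c_{d+2}/d=c_d/(d-1)$ gives the stated prefactor.

We now subtract Eq. (23) for the reflected heights $|x+B|$ from the same equation for the free heights $x+B$. Averaging and integrating over $x$ gives the integrated loss of the sampled hull:
$$\Delta_k^\mu=\frac1{d-1}\,\overline{\cot^2\theta\int_0^\infty dx\,\big(\Phi_k-\Phi_k^{\rm free}\big)},\qquad \Phi_k=(1+p^2)^{k/2}\langle\phi(p)\rangle. \tag{24}$$

The two paths coincide unless the wall is reached, which has probability $e^{-x}$. On that event, the integral term in Eq. (23) is at most $\langle W_k\rangle_y$. The Cauchy–Schwarz inequality then gives a bound $Ce^{-x/2}$, uniform in $\mu$. This justifies the exchange of integrals in Eq. (24), and shows that $\Delta_k^\mu\to\Delta_k$.

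### B. Convexity with respect to the order $k$

The kernel $Q$ has disappeared from Eq. (24), and the angular weight does not depend on $k$. In terms of the sampled operator $H_\mu$ of Appendix A,
$$\Phi_k=\int_{-\infty}^\infty dh\,(H_\mu T_\mu^kn_\mu)(z_{h,x}),\qquad T_\mu=2H_\mu^*H_\mu,\qquad n_\mu=H_\mu^*1.$$
In particular, $T_\mu$ is symmetric and positive semidefinite.

Without the wall, $n_\mu$ is constant. The resolvent with Laplace variable $s$, integrated along the supporting line, is then $1/(\sqrt s+\sqrt{s+\mu})$. Applying $-2\mu\,\partial_s$ at $s=1$ gives $T_\mu1=a$, with $a=1-(1+\mu)^{-1/2}$. Hence $\Phi_k^{\rm free}=a^k\Phi_0$. Here $\Phi_0$ is the probability of having at least one sample point, with or without the wall, so $\Delta_0^\mu=0$.

With the wall, set $\eta=(T_\mu-a)n_\mu$. Only paths that reach the wall contribute to $\eta$, so it decays exponentially in $r$. At fixed $\mu$ the kernel of $T_\mu$ is integrable and decays exponentially, so the following integrals converge absolutely:
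$$\int_0^\infty dx\,\big(\Phi_{k+1}-2a\Phi_k+a^2\Phi_{k-1}\big)=\cos\theta\,\big(n_\mu,(T_\mu-a)T_\mu^{k-1}\eta\big)=\cos\theta\,\big(\eta,T_\mu^{k-1}\eta\big)\ge0 .$$
The parentheses denote the scalar product on $r>0$. The same combination of the free terms vanishes. Inserting this in Eq. (24) and letting $\mu\to\infty$, so that $a\to1$, we obtain
$$\Delta_{k+1}-2\Delta_k+\Delta_{k-1}\ge0\quad(1\le k\le d-1),\qquad\Delta_0=0. \tag{25}$$

### C. Positivity of the integrated loss

It remains to find $\Delta_1$. The function $n$ is the inward normal derivative of $1-H1$. The Kontorovich–Lebedev representation
$$H1=\frac2\pi\int_0^\infty d\nu\,K_{i\nu}(r)\cosh\frac{\pi\nu}2\,\frac{\cosh\nu\vartheta}{\cosh\nu\alpha}$$
gives, after subtracting the case $\alpha=\pi/2$ for which $n=1$,
$$1-n(r)=\frac2{\pi r}\int_0^\infty d\nu\,\nu K_{i\nu}(r)\cosh\frac{\pi\nu}2\Big(\tanh\frac{\pi\nu}2-\tanh\alpha\nu\Big).$$
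By comparison with a half-plane, $1-n$ has a fixed sign for each $\alpha$. We multiply by $r^\delta$, integrate over $r$, and let $\delta\to0^+$, using $\int_0^\infty K_{i\nu}(r)r^{\delta-1}dr\to\pi/[2\nu\sinh(\pi\nu/2)]$. Together with Eq. (9), this gives
$$\Delta_1=\overline{\cos\theta\;\gamma(\alpha)},\qquad\gamma(\alpha)=\int_0^\infty\Big(1-\frac{\tanh\alpha\nu}{\tanh(\pi\nu/2)}\Big)d\nu. \tag{26}$$
Up to a factor of two, $\gamma$ is the known corner coefficient of the heat content of a polygon [19].

The function $\gamma$ is strictly convex and vanishes at $\pi/2$. Consequently
$$J(\theta)=\tfrac12\big[\gamma(\tfrac\pi2-\theta)+\gamma(\tfrac\pi2+\theta)\big]$$
is positive for $\theta\ne0$, and $\Delta_1>0$. Equation (25) then yields
$$\boxed{\,\Delta_k\ge k\,\Delta_1>0,\qquad1\le k\le d.\,} \tag{27}$$

By Eq. (27), the continuous function $w_k$ takes values below $w_k(\infty)$. By Eq. (18), it takes values below $w_k(0)$. **For every $d\ge2$ and $1\le k\le d$, the mean intrinsic volume at fixed time therefore attains its global minimum at a finite, nonzero distance from the wall.**

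## IV. Comparison of the three-dimensional surface with the planar perimeter

Reference [11] does not specify how the strength of the minimum should be measured. One natural measure is the area of the dip in the normalized scaling function,
$$\mathcal A_{d,k}=\int_0^\infty\Big[1-\frac{w_k(x)}{w_k(\infty)}\Big]dx=\frac{\Gamma(1+k/2)}{\Gamma\big((k+3)/2\big)}\,\Delta_k .$$
Equations (26) and (27) give
$$\mathcal A_{2,1}=\frac1{\sqrt\pi}\int_0^{\pi/2}J\cos\theta\,d\theta,\qquad\mathcal A_{3,2}\ge\frac8{3\sqrt\pi}\int_0^{\pi/2}J\cos^2\theta\,d\theta .$$
Appendix C shows that $\int_0^{\pi/2}J\cos\theta\,(\cos\theta-3/8)\,d\theta>0$. Hence
$$\mathcal A_{3,2}>\mathcal A_{2,1}. \tag{28}$$
In this sense the dip is more marked in three dimensions, as conjectured.

The initial descent is ordered the other way. From Eq. (19), the relative amplitude $C_{d,k}/w_k(\infty)$ is about $2.42$ for the planar perimeter and about $1.45$ for the three-dimensional surface.

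## V. Conclusion

Near a reflecting wall, every mean intrinsic volume of the Brownian convex hull solves a one-dimensional diffusion equation with an explicit positive source. This provides the mean area asked for in [10]. The singularity of the source makes each of these quantities decrease near the wall, and the convexity (25) forces each of them below its free value. The minimum found in [10,11] for the perimeter is thus present for all intrinsic volumes in all dimensions $d\ge2$, including the surface in three dimensions.

We have not shown that the minimum is unique. Moreover, Eq. (28) compares the areas of two dips and not their depths. Both questions can now be posed in terms of the explicit sources (11)–(13).

## References

[1] B. J. Worton, Biometrics **51**, 1206 (1995).

[2] L. Takács, Amer. Math. Monthly **87**, 142 (1980).

[3] M. El Bachir, Ph.D. thesis, Université Paul Sabatier, Toulouse (1983).

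[4] S. N. Majumdar, A. Comtet, and J. Randon-Furling, J. Stat. Phys. **138**, 955 (2010).

[5] R. Eldan, Electron. J. Probab. **19**, no. 45 (2014).

[6] Z. Kabluchko and D. Zaporozhets, arXiv:1404.6113.

[7] V. Vysotsky and D. Zaporozhets, arXiv:1506.07827.

[8] I. Molchanov and F. Wespi, arXiv:1512.07015.

[9] A. Bolotin and D. Zaporozhets, arXiv:2610.10228.

[10] M. Chupeau, O. Bénichou, and S. N. Majumdar, Phys. Rev. E **91**, 050104(R) (2015).

[11] M. Chupeau, O. Bénichou, and S. N. Majumdar, Phys. Rev. E **92**, 022145 (2015).

[12] B. De Bruyne, O. Bénichou, S. N. Majumdar, and G. Schehr, arXiv:2112.05663.

[13] B. Haas and B. Mallein, arXiv:2312.01952.

[14] R. Mrazović, H. Panzo, and S. Šebek, arXiv:2604.18427.

[15] G. Baxter, Ann. Math. Statist. **32**, 901 (1961).

[16] F. Gao and R. A. Vitale, Discrete Comput. Geom. **26**, 41 (2001).

[17] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. (Cambridge University Press, 2014), Chaps. 4 and 5.

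[18] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Theorems 1.7.1 and 1.7.2.

[19] M. van den Berg and S. Srisatkunarajah, Probab. Theory Relat. Fields **86**, 41 (1990).

[20] A. Sommerfeld, Math. Ann. **47**, 317 (1896).

[21] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972).

## Appendix A: Continuous limit of the sum over faces

We unfold the problem across the wall and work with functions on $\mathbb R^2$ that are even in $y$. Then $h(z)=-\xi\cos\theta-|y|\sin\theta$. Requiring that no sample point falls in $\{h<0\}$ amounts to killing the path there at rate $\mu$. Define
$$G_\mu=(1-\nabla^2+\mu\mathbf 1_{h<0})^{-1},\qquad H_\mu b=\sqrt\mu\,G_\mu\big(b\,\delta(h)\big),\qquad\Lambda_\mu=H_\mu H_\mu^*=\mu\,G_\mu\delta(h)G_\mu .$$
By the Mecke formula for Poisson points and the Markov property, Eq. (3) is a linear combination, with the coefficients of Eq. (6), of terms
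$$\overline{\int dh\,\chi\;\big(\Lambda_\mu\Omega_1\Lambda_\mu\cdots\Omega_j\Lambda_\mu1\big)(z_{h,x})}. \tag{A1}$$

A segment with weight $2\tau$ has kernel $2G_\mu^2$, so it corresponds to $\Omega=2$. For $\theta\neq0$, the other weight is $(r-r')^2=(\xi-\xi')^2/\sin^2\theta$. Since $[\xi,G_\mu]=-2G_\mu\partial_\xi G_\mu$, it has kernel $[\xi,[\xi,G_\mu]]/\sin^2\theta=G_\mu\Omega G_\mu$, with
$$\Omega=\frac{2+8\,\partial_\xi G_\mu\partial_\xi}{\sin^2\theta}.$$
Moreover $\partial_\xi\mathbf 1_{h<0}=\cos\theta\,\delta(h)$, so that
$$\Lambda_\mu=\frac{G_\mu\partial_\xi-\partial_\xi G_\mu}{\cos\theta}. \tag{A2}$$
No explicit factor $\mu$ remains.

**Convergence.** The quadratic form of $G_\mu^{-1}$ dominates the squared Sobolev norm of order one and increases with $\mu$. Thus $G_\mu$ is uniformly bounded from the Sobolev space of order $-1$ to that of order $1$. It converges strongly between these spaces to the Dirichlet resolvent $G$ of the unfolded wedge. The same holds after conjugation by $e^{-|z|/2}$, since the form remains coercive, and the resulting weighted space contains the constants.

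The product in Eq. (A1) therefore converges in weighted $L^2$. It is bounded uniformly for $\theta$ in compact subsets of $(-\pi/2,\pi/2)$. Near $\theta=0$, this follows by bounding the weight $(r-r')^2$ by $|z-z'|^2$, which corresponds to the bounded operator $4+8\partial_\xi G_\mu\partial_\xi+8\partial_yG_\mu\partial_y$.

**Identification of the limit.** Let $\Lambda$ be the limit of $\Lambda_\mu$, and set $v_i=Gf_i$ for test functions $f_1,f_2$. Equation (A2) and an integration by parts give
$$(f_1,\Lambda f_2)=-\frac1{\cos\theta}\int(f_1\partial_\xi v_2+f_2\partial_\xi v_1)\,dz=\int_{\rm edges}\partial_nv_1\,\partial_nv_2 .$$
A small circle of radius $r$ around the apex contributes $O(r^{2\lambda-1})$, which vanishes as $r\to0$. The inward normal derivative of $Gf$ is $H^*f$. Hence $\Lambda=HH^*$, a form of Hadamard's variational formula.

Taking normal derivatives of $G1$ and of the kernel of $2G^2$ gives $H^*1=n$ and $2H^*H=T$. Likewise $H^*\Omega H=Q$. To check this, place a smooth density $b/\delta$, supported away from the apex, on a line at distance $\delta$ inside the edge. Its image under $G$ tends to $Hb$ in $L^2$ as $\delta\to0$. On that line, $G\Omega G/\delta^2$ has kernel $(r-r')^2G/\delta^2$, which is locally bounded and tends to $Q$.

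**Conclusion.** Take $\chi$ continuous with compact support in $\{h>0,\ |\theta|<\pi/2\}$, and integrate Eq. (A1) against a test function of $x$. By the above, the right-hand side of Eq. (3) tends to that of Eq. (7). The left-hand side converges as well, because the sampled hull converges to the full hull, $s_j$ is weakly continuous, and its mass is at most $C\,\mathrm{diam}^j$.

This proves Eq. (7) for almost every $x$. Both sides are continuous on $x\ge0$, the right-hand side because $Hb_j$ solves $\nabla^2v=v$ inside the unfolded wedge. The equality therefore holds for all $x\ge0$, and extends to every $\chi\ge0$ by monotone convergence.

## Appendix B: Estimates of the excursion kernel

With $\zeta=rr'/(2\tau)$, Eq. (4) reads
$$P=2\pi\frac{R(\zeta)}{\zeta}P_\infty,\qquad R(\zeta)=\frac{2\lambda}\pi e^{-\zeta}\sum_{m\ge0}\lambda_m^2I_{\lambda_m}(\zeta).$$
Since $I_\nu$ decreases with $\nu\ge0$, we have $\lambda\lambda_m^2I_{\lambda_m}\le3\int_{\lambda_m-\lambda}^{\lambda_m}\nu^2I_\nu\,d\nu$. Therefore
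$$R(\zeta)\le Ce^{-\zeta}\sum_{i\ge0}(i+1)^2I_i(\zeta)\le C(1+\zeta),$$
where we used $\sum_{i\in\mathbb Z}I_i=e^\zeta$ and $\sum_{i\in\mathbb Z}i^2I_i=\zeta e^\zeta$. Thus $R\le C\zeta$ for $\zeta\ge1$, uniformly in $\lambda\ge1/2$.

For $\zeta\le1$, the power series of $I_\nu$ gives $R\le C\zeta^\lambda$, again uniformly. For $\lambda\ge2/3$, these two bounds give $P\le C(P_\infty+P_0|_{\lambda=2/3})$.

For $\lambda\le2/3$, the first term of the power series of $I_\lambda$ produces $P_0$. All other terms of $R$ are positive, and for $\zeta\le1$ their sum is $O(\zeta^{3\lambda}+\zeta^{\lambda+2})=O(\zeta)$. This proves Eq. (14).

At $\epsilon=0$, the prefactor in Eq. (14) is $1/(4\pi^{3/2})$. The integrals
$$\int_0^\infty\tau^{-1/2}e^{-\tau-\rho^2/4\tau}d\tau=\sqrt\pi\,e^{-\rho},\qquad\int_0^\infty\tau^{-3/2}e^{-\tau-\rho^2/4\tau}d\tau=\frac{2\sqrt\pi}{\rho}\,e^{-\rho}$$
then give $\tilde T$ and $\tilde Q$ in Eq. (15).

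In this case the unfolded wedge is a slit plane. With the angle $\varphi\in(0,2\pi)$ measured from the slit, the bounded solution of $\nabla^2v=v$ equal to one on the slit has Sommerfeld's form [20]:
$$H1=\frac12\sum_\pm e^{\pm r\sin\varphi}\,\mathrm{erfc}\Big[\sqrt r\Big(\sin\frac\varphi2\pm\cos\frac\varphi2\Big)\Big].$$
Hence $n=-r^{-1}\partial_\varphi H1|_{\varphi=0}=e^{-r}/\sqrt{\pi r}+\mathrm{erf}\sqrt r$.

## Appendix C: Sign of the integral in Sec. IV

Let $v(\theta)=\cos\theta\,(\cos\theta-3/8)$. From Eq. (26),
$$\gamma(\alpha)=\frac{\ln2}\alpha-\int_0^\infty\frac{2\tanh\alpha\nu}{e^{\pi\nu}-1}\,d\nu,$$
and the last integral is concave in $\alpha$. Hence $J=J_0+J_1$, where
$$J_0=\frac{\ln2}2\Big(\frac1{\pi/2-\theta}+\frac1{\pi/2+\theta}-\frac4\pi\Big)$$
and $J_1$ is even and convex with $J_1(0)=0$. In particular, $J_1$ is nonnegative and increasing on $[0,\pi/2]$.

The tabulated values [21] $\mathrm{Si}(\pi)=1.85193\ldots$ and $\mathrm{Cin}(2\pi)=\int_0^{2\pi}(1-\cos t)\,dt/t=2.43765\ldots$ give
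$$\int_0^{\pi/2}vJ_0\,d\theta=\frac{\ln2}2\Big[\frac{\mathrm{Cin}(2\pi)}2-\frac38\mathrm{Si}(\pi)-1+\frac3{2\pi}\Big]>6\times10^{-4}.$$

Elementary integration of Eq. (26) gives $\gamma(\pi)=-1/2$ and $J(\pi/4)=4/(3\pi)-4/(9\sqrt3)$. Therefore
$$J_1\Big(\frac\pi4\Big)=\frac{4-2\ln2}{3\pi}-\frac4{9\sqrt3}>0.020,\qquad J_1\Big(\frac\pi2\Big)=\frac{3\ln2}{2\pi}-\frac14<0.081 .$$
We also have $\int_{\pi/4}^{\pi/3}v\,d\theta>0.037$, while the negative part of $v$ has integral at most $(3/8)^3/(6\sqrt{1-9/64})<0.0095$. Altogether,
$$\int_0^{\pi/2}vJ\,d\theta>6\times10^{-4}+0.020\times0.037-0.081\times0.0095>0 .$$
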